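\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introA}{Theorem \ref{thm:equivalence}}
\newtheorem*{introB}{Theorem \ref{thm:counterexample}}
\newtheorem*{introC}{Part of Theorem \ref{thm:no.model}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\I}{\mathbb{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bx}{\square}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\Res}{\mathsf{R}}
\newcommand{\DiTop}{\mathbf{DiTop}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sd}{\mathrm{sd}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\dist}{dist}

\title{Directed Cubical Approximation and Its Limits}
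\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that (diagrams of) cubical sets and (diagrams of) directed topological spaces present the same $\infty$-category, when weak equivalences are detected by finite cell complexes.
The cube category may contain any combination of connections, symmetries and diagonals.
For the minimal cube category, with or without connections, the equivalence is directed realization itself; otherwise it is the realization of a cellular resolution.
Two natural strengthenings are false.
Finiteness cannot be dropped: for a certain finite $3$-dimensional cubical set, the unit of the realization--singular adjunction does not realize to a directed homotopy equivalence.
This disproves the equivalence of directed homotopy categories stated by Krishnan.
Nor does the equivalence come from model structures, because the homotopy category lacks weak coequalizers.
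\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A directed topological space records the states of a process together with the order in which those states can occur.
Many such spaces, among them the state spaces of concurrent programs, are \emph{directed realizations} $|C|$ of cubical sets $C$.
Conversely, each directed space $X$ has a \emph{directed singular cubical set} $\sing X$.
The basic question is whether anything of homotopical interest is lost in passing back and forth.
The classical argument deforms a map one cell at a time.
It is not available here, because directed homotopies rarely extend from a subcomplex.

Fajstrup approximated directed paths and their homotopies by combinatorial ones \cite{F}.
Krishnan gave approximation theorems for compact domains \cite{K1}.
An equivalence of weak homotopy theories was announced in a preprint version of that paper, and deferred to a sequel in the published version.
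The strongest statement in the literature is the main theorem of the sequel \cite[\S1.1]{K2}.
For the minimal symmetric cube category, it asserts that realization induces an equivalence between the following two localizations:
\begin{itemize}
\item[($*$)] cubical sets, localized at those $\psi$ for which $|\psi|$ is a directed homotopy equivalence; and directed spaces, localized at those $f$ for which $\sing f$ is a cubical homotopy equivalence.
\end{itemize}
The argument there is specific to that cube category, and diagonals have been regarded as an obstacle to cubical approximation in general \cite[\S1]{KR}.

We show that this assertion is false.
We prove a replacement that holds at the level of $\infty$-categories and for a range of cube categories that includes those with diagonals.

\subsection{Cubical approximation}
Call a directed map $X\to Y$ a \emph{weak equivalence} if, for each \emph{finite} cell complex $B$, it induces a classical weak equivalence between the cubical sets of directed maps from $|B|$ to $X$ and to $Y$ [Definition \ref{defn:we}].
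Letting $B$ range over all cubical sets instead recovers the second class in ($*$).
Call a cube category \emph{planar} if it is the minimal one, possibly with connections of one or both kinds.
Let $\Res$ be the identity for planar cube categories and a functorial resolution by cell complexes for the others.
Call a cubical function $\psi$ a weak equivalence if $|\Res\psi|$ is one.

\begin{introA}
For each cube category $\bx$ and small category $\G$, the functors $|\Res-|$ and $\sing$ induce mutually inverse equivalences
$$\hat\bx^{\G}[\mathscr W^{-1}]\simeq\DiTop^{\G}[\mathscr W^{-1}]$$
between $\infty$-categorical localizations at the weak equivalences.
\end{introA}

Our class of weak equivalences is larger than the class in ($*$), and some enlargement is unavoidable.
Write $\Sm C=\sing|C|$, write $\eta$ for the unit of $\Sm$, and write $\tilde g:B\to\Sm C$ for the adjoint of a directed map $g:|B|\to|C|$.

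\begin{introB}
For each cube category there exist a finite $3$-dimensional cell complex $C$, a $2$-dimensional cell complex $B$, and a directed map $g:|B|\to|C|$ such that $|\tilde g|$ and $|\eta_C|g$ are not homotopic through directed maps.
\end{introB}

It follows that realization does not induce an equivalence between the localizations ($*$), and that the formula in \cite{K2} for homotopy classes of maps into cubcats fails for infinite domains [Corollary \ref{cor:false}].
For planar cube categories, we recover a formula of that kind for finite domains [Corollary \ref{cor:formula}].

One might still hope to lift Theorem \ref{thm:equivalence} to a Quillen equivalence.
That is impossible too.

\begin{introC}
Neither $\hat\bx$ nor $\DiTop$ has a model structure whose weak equivalences are the ones above.
\end{introC}

\subsection{Intuition}
The proof of the equivalence replaces a directed map $f:|B|\to|C|$ by its graph.
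After subdivision, the graph lies in a thin subcomplex $Y$ of a tensor product.
The two projections from $Y$ are cubical, and the second is close to the composite of the first with $f$.
Close maps are naturally homotopic [Lemma \ref{lem:close}].
Thus $f$ is represented by a span of cubical functions [Proposition \ref{prop:span}], and no cell-by-cell extension is needed.

The counterexample compares two ways of placing a directed path $\gamma$ in $|\Sm C|$: as one long edge, or pointwise along the unit.
A homotopy between the two has to break up the long edge.
We build $C$ so that every such homotopy commutes with six particular cubical functions [Lemma \ref{lem:rigid}].
These force it to treat each part of $\gamma$ independently of the rest.
By compactness it uses only finitely many singular cubes for each $\gamma$.
A diagonal argument then yields an interval of parameters in which long edges never break [Proposition \ref{prop:gap}], and a winding number shows that they must.

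\subsection{Setting}
As in \cite{K2}, directed spaces are streams \cite{K0} and directed homotopies are d-homotopies \cite{Gr}.
The use of subdivision followed by a collapse, and the idea that close maps should be naturally homotopic, come from \cite{K1,K2}.
We use none of the approximation results of those papers, and we measure closeness differently [Example \ref{eg:star}].
The resolution $\Res$ is Garner's \cite{Ga}, and our diagrams of cell complexes are modelled on Dror Farjoun's \cite{DF}.
Theorem \ref{thm:no.model} is an analogue of a theorem of Carranza, Kapulkin and Kim about graphs \cite{CKK}.

\subsection{Organization}
Notation is fixed in \S\ref{sec:conventions}.
Point-set constructions occupy \S\ref{sec:spaces} and homotopies occupy \S\ref{sec:homotopy}.
The equivalence is proved in \S\ref{sec:approximation} and the negative results in \S\ref{sec:obstructions}.
A remaining question is stated in \S\ref{sec:conclusion}.
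Appendix \S\ref{sec:operators} contains the real analysis behind the counterexample.

\section{Conventions}\label{sec:conventions}
Let $\I=[0,1]$, let $\star$ be a terminal object, and let $\G$ be a small category.
A \emph{$\G$-stream} or \emph{$\G$-cubical set} is a diagram of shape $\G$.
Maps and homotopies between diagrams are always natural.
Localizations are formed in a larger universe.

A \emph{profile} is a monotone function $\rho:\I\to\I$, not necessarily continuous, with $\rho(0)=0$ and $\rho(1)=1$.
Profiles act on $\I^n$ coordinatewise.
For $a<b$, the \emph{ramp} $\rho_{a,b}$ and the \emph{rounding} $\theta_{a,b}$ are the profiles equal to $0$ on $[0,a]$ and to $1$ on $[b,1]$ that are, respectively, linear on $[a,b]$ and the identity on $(a,b)$.
For $0<\tau\leqslant1$, let $\chi_\tau$ be the indicator function of $[\tau,1]$.

\section{Directed Spaces}\label{sec:spaces}

\subsection{Continuous}
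A \emph{stream} is a space with a preorder $\leqslant_U$ on each open subset $U$, such that the preorder on a union is generated by the preorders on its members.
A \emph{stream map}, or directed map, is a continuous function that is monotone for these preorders.
We work in the Cartesian closed category $\DiTop$ of weak Hausdorff k-streams \cite{K0}.
The powers $\vec\I^n$ of the ordered interval are streams, and the stream maps between them are the continuous monotone functions.
A \emph{directed path} is a stream map from $\vec\I$.

Suppose $X$ is a colimit of streams $X_i$ whose colimit as spaces is weak Hausdorff.
Then $\leqslant_U$ is generated by the preorders on the preimages of $U$ in the $X_i$.
Hence a function from $U$ to a stream is a stream map as soon as it is one near each point of each of these preimages.
We call this \emph{locality}.

\subsection{Cubical}
\subsubsection{Cubes}
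A \emph{cube category} $\bx$ is a monoidal subcategory of posets, with objects $[1]^n=\{0<1\}^n$, generated by
\begin{enumerate}
\item the two cofaces $[0]\to[1]$ and the codegeneracy $[1]\to[0]$,
\item any set of monotone functions of the form $[1]^n\to[1]$, and
\item possibly the transposition of $[1]^2$, the diagonal $[1]\to[1]^2$, or both.
\end{enumerate}
It is \emph{minimal} if generated by (1), and \emph{planar} if generated by (1) and a subset of $\{\min,\max\}$.
Other examples are the symmetric category of \cite{K2}, the category of \cite{KR}, the Cartesian cube category, and the category of all monotone functions.

Each coordinate of a morphism $\phi:[1]^m\to[1]^n$ is constant or is a polynomial in $\min$ and $\max$.
The same formulas extend $\phi$ to a monotone map $\I^m\to\I^n$ that is $1$-Lipschitz in the sup norm and satisfies
\begin{equation}\label{eqn:commute}
\phi\rho=\rho\phi\qquad\text{for every profile }\rho.
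\end{equation}
The extension is determined by the cases $\rho=\chi_\tau$.
Call $\phi$ \emph{interior} if it has no constant coordinate; it then sends $(0,1)^m$ into $(0,1)^n$.
Each morphism is uniquely an interior morphism followed by the inclusion of a face.

\subsubsection{Cell complexes}
\emph{Cubical sets} and \emph{cubical functions} are the objects and morphisms of the presheaf category $\hat\bx$, which is monoidal under Day convolution.
Let $\bx^n$ be the representable on $[1]^n$ and let $\partial\bx^n$ consist of its non-interior morphisms.

A \emph{cell complex} is a cubical set built from $\varnothing$ by successively attaching cubes, its \emph{cells}, along the inclusions $\partial\bx^n\subset\bx^n$.
Each of its cubes is uniquely of the form $c\phi$ with $c$ a cell and $\phi$ interior.
A \emph{subcomplex} is a subpresheaf that contains $c$ whenever it contains such a $c\phi$.
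Each cube lies in a finite subcomplex.
For planar $\bx$, the Eilenberg--Zilber lemma \cite{GM,DKLS} says that every cubical set is a cell complex whose cells are its non-degenerate cubes, and every subpresheaf is a subcomplex.

Call presheaves on the minimal cube category \emph{ordinary}.
We regard them as objects of $\hat\bx$ by left Kan extension, which is monoidal.

\begin{lem}\label{lem:tensor}
Ordinary cubical sets are cell complexes in $\hat\bx$.
A tensor product of cell complexes is a cell complex with cells $c\otimes c'$.
\end{lem}
\begin{proof}
By induction on $n$, the extension of the ordinary boundary of the $n$-cube is a cell complex whose cells are the proper faces.
Its cubes are therefore the non-interior morphisms, so extension preserves boundary inclusions.
Hence a pushout-product of boundary inclusions is a boundary inclusion, as it is in the ordinary case.
Both claims follow.
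\end{proof}

A \emph{$\G$-cell complex} is a diagram of cell complexes whose transition maps send cells to cells.
It is \emph{finite} if all of its cells are images of finitely many of them.
Call a $\G$-cubical set \emph{admissible} if it is a $\G$-cell complex or if $\bx$ is planar.
In an admissible diagram, any family of subcomplexes generates an admissible subdiagram that is objectwise a subcomplex.

\subsubsection{Resolutions}
We define a natural map $q_C:\Res C\to C$.
For planar $\bx$ it is the identity.
Otherwise, start with $\varnothing$ and repeat the following countably often.
Attach one cell for each pair, not already used, of a map from $\partial\bx^n$ to the current stage and a compatible $n$-cube of $C$.
In the union $\Res C$, each such pair is filled by exactly one cell.
Let $\Res\psi$ be the unique lift of $\psi q$ that sends cells to cells.
In either case $\Res C$ is admissible for each $\G$-cubical set $C$.

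\subsection{Comparisons}
\emph{Directed realization} $|-|$ is the cocontinuous extension of $[1]^n\mapsto\vec\I^n$.
Its right adjoint is $\sing$, with unit $\eta$ and counit $\epsilon$.
Since $\DiTop$ is Cartesian closed, $|A\otimes B|=|A|\times|B|$.
The space underlying $|C|$ is the geometric realization of the triangulation of $C$, so each compact subset is covered by finitely many cubes.
Write $(d,w)$ for the point with coordinates $w$ in a cube $d$.

By (\ref{eqn:commute}), each profile defines a natural function
$$\rho_*:|C|\to|C|,\qquad\rho_*(d,w)=(d,\rho w).$$
It is a stream map if $\rho$ is continuous.

\begin{lem}\label{lem:normal}
Each point in the realization of a cell complex is uniquely of the form $(c,y)$ with $c$ a cell and $y$ in the open cube.
\end{lem}
\begin{proof}
Given $(d,w)$, write $w=\delta w'$ with $\delta$ a face inclusion and $w'$ in the open cube.
Write $d\delta=c\phi$ with $\phi$ interior, and take $(c,\phi w')$.
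Factoring $\psi\delta$ shows that $(d\psi,w)$ and $(d,\psi w)$ give the same result.
\end{proof}

\begin{lem}\label{lem:corestrict}
Let $Y$ be a subcomplex of a cell complex $D$ and let $f:X\to|D|$ be a stream map with image in $|Y|$.
Then $(\rho_{1/3,2/3})_*f$ is a stream map $X\to|Y|$.
\end{lem}
\begin{proof}
Let $V\supset|Y|$ consist of those $x$ with $(\theta_{a,b})_*x\in|Y|$ for some $0<a<1/3$ and $2/3<b<1$.
Suppose $(d,w)\in V$, with witnesses $a,b$.
The face of $d$ having $\theta_{a,b}w$ in its interior belongs to $Y$.
Fix $a<a'<1/3$ and $2/3<b'<b$.
For $w'$ near $w$, both $\theta_{a',b'}w'$ and $\rho_{1/3,2/3}w'$ lie in that closed face.
So $V$ is open, and $(\rho_{1/3,2/3})_*:V\to|Y|$ is a stream map by locality.
\end{proof}

A \emph{grid cube} is a closed cell of the subdivision of $\I^n$ into $k^n$ equal cubes.

\begin{lem}\label{lem:sd}
For each $k\geqslant1$ there exist a functor $\sd_k:\hat\bx\to\hat\bx$, a natural identification $|\sd_kC|=|C|$, and a natural cubical function $\pi:\sd_kC\to C$ with $|\pi|=(\rho_{0,1/k})_*$.
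If $C$ is a cell complex then so is $\sd_kC$, with one cell for each open grid cube in an open cell of $C$.
\end{lem}
\begin{proof}
Let $\sd_k\bx^n$ be the $n$th tensor power of a string of $k$ edges.
It embeds in $\sing\vec\I^n$ as the subpresheaf generated by the grid cubes.
Each generator of $\bx$ maps each grid cube into a grid cube by a $\bx$-morphism.
For a generator $\phi:[1]^n\to[1]$, that morphism is $\phi$ with constants substituted for some variables, by (\ref{eqn:commute}) applied to the ramps $\rho_{j/k,(j+1)/k}$.
For the other generators the claim is clear.
So $\sd_k$ is a functor on $\bx$, and we extend it cocontinuously.
The ramp $\rho_{0,1/k}$ acts on each grid cube by a projection followed by a face inclusion.
This defines $\pi$, which is natural by (\ref{eqn:commute}).
The last claim holds because $\sd_k\bx^n$ is obtained from $\sd_k\partial\bx^n$ by attaching the remaining grid cubes.
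\end{proof}

\begin{lem}\label{lem:loops}
In the realization of a directed graph, a directed loop that is freely homotopic to a simple directed cycle $Z$ has its image in $Z$.
\end{lem}
\begin{proof}
Take an edge outside $Z$ and collapse its complement to a point.
The loop becomes a directed loop of degree $0$ in the directed circle.
That loop lifts to a monotone loop in $\mathbb R$ and so is constant.
The original loop is essential, so it misses the open edge.
Being connected and meeting $Z$, it lies in $Z$.
\end{proof}

\section{Homotopy}\label{sec:homotopy}
Write $\sim$ for the equivalence relation on stream maps $X\to Y$ generated by stream maps $X\times\vec\I\to Y$, called \emph{d-homotopy}.
Also write $\sim$ for the equivalence relation on cubical functions $B\to C$ generated by cubical functions $B\otimes\bx^1\to C$.
Write $[-,-]$ for sets of equivalence classes.
Realization preserves $\sim$, and $[|B|,X]=[B,\sing X]$.

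\subsection{Cubical}
\begin{lem}\label{lem:lift}
For admissible $B$, the map $q_C$ induces a bijection $[B,\Res C]\cong[B,C]$.
Moreover, every map $B\to C$ lifts along $q_C$.
\end{lem}
\begin{proof}
We may assume $\bx$ is not planar.
Lift a map $B\to C$ cell by cell, sending each cell to the unique cell of $\Res C$ with the prescribed boundary and image.
By uniqueness, the lift commutes with the transition maps.
The same procedure, applied to the cells of $B\otimes\bx^1$ outside $B\otimes\partial\bx^1$, lifts a homotopy with prescribed ends.
\end{proof}

\subsection{Continuous}
\begin{lem}\label{lem:profile}
For each continuous profile $\rho$, we have $\rho_*\sim\id_{|C|}$ naturally in $C$.
\end{lem}
\begin{proof}
If $\rho'\leqslant\rho''$ are continuous profiles, then $(x,t)\mapsto((1-t)\rho'+t\rho'')_*x$ is a stream map.
Apply this to $\min(\rho,\id)\leqslant\rho$ and to $\min(\rho,\id)\leqslant\id$.
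\end{proof}

A \emph{chain} in $|C|$ is a finite sequence of straight segments in cubes of $C$, not necessarily directed, each ending where the next begins.
Its length is the sum of their $\ell^1$-lengths.
Let $\dist(x,x')$ be the infimum of the lengths of chains from $x$ to $x'$.
Cubical functions do not increase $\dist$.
Prolonging chains shows that balls are open, and that
$$O_C=\{(x,x'):\dist(x,x')<1/10\}$$
is open in $|C\otimes C|$.

\begin{eg}\label{eg:star}
Closeness in each coordinate would not suffice below.
Glue the face $x_1=0$ of $\I^k$ to the face $x_k=1$, keeping the order of the remaining coordinates.
The segment from $(0,\frac1k,\ldots,\frac{k-1}k)$ to $(\frac1k,\ldots,\frac{k-1}k,1)$ is a loop in a single cell of the $k$-fold subdivision.
It is essential, since the sum of the coordinates modulo $1$ has degree $1$ on it.
So for no fixed $k$ do the stars of $\sd_kC$ always map to $C$ through representables (cf.\ \cite[\S3.2.3]{K2}).
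\end{eg}

\begin{lem}\label{lem:close}
Let $C$ be a diagram of cell complexes, with arbitrary transition maps.
If $\G$-stream maps $f,f':X\to|C|$ satisfy $\dist(f(x),f'(x))<1/10$ for all $x$, then $f\sim f'$.
\end{lem}
\begin{proof}
Put $\rho^+=\rho_{1/5,2/5}$ and $\rho^-=\rho_{3/5,4/5}$.
By Lemma \ref{lem:profile}, it suffices to construct a stream map $M:O_C\times\vec\I\to|C|$ from $\rho^-_*x$ to $\rho^+_*x'$, natural in cell complexes $C$ and all cubical functions between them.

\medskip
\textit{the formula in a cube}:
If $y,y'\in\I^n$ differ by less than $1/10$ in each coordinate, then $\rho^-y\leqslant\rho^+y'$.
Define, coordinatewise,
$$m_t(y,y')=\max\bigl(\rho^-y,\min(\rho^+y',t)\bigr).$$
Then $\chi_\tau m_t(y,y')$ equals $\chi_\tau\rho^+y'$ for $\tau\leqslant t$ and $\chi_\tau\rho^-y$ for $\tau>t$.
By (\ref{eqn:commute}), for every $\bx$-morphism $\phi$,
\begin{equation}\label{eqn:median}
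\phi\,m_t(y,y')=m_t(\phi y,\phi y').
\end{equation}

\medskip
\textit{construction}:
Choose a chain of length less than $1/10$ from $x$ to $x'$.
Call a number \emph{free} if it is not a coordinate of any point on any of the segments.
The other numbers form a finite union of closed intervals whose total length is at most that of the chain.
So there exist free $a\in(0,1/5)$ and $b\in(4/5,1)$, and they can even be chosen free for two such chains at once.

The rounding $\theta_{a,b}$ sends each segment continuously into one open face of its cube, and hence into one open cell of $C$.
By Lemma \ref{lem:normal}, it sends the whole chain to a path in a single open cell $c$, from $(c,y)$ to $(c,y')$.
Each coordinate of a point on this path is a coordinate of a point on a segment, and $\|y-y'\|_\infty<1/10$.
Set
$$M(x,x',t)=(c,m_t(y,y')).$$
Since $\rho^\pm\theta_{a,b}=\rho^\pm$, this has the required values at $t=0,1$.

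\medskip
\textit{independence of choices}:
For given $a,b$, the data $c,y,y'$ depend only on $x,x'$.
Since two chains have common free numbers, it suffices to vary $a$ and $b$ for one chain.
Let $a'\in(a,1/5)$ also be free.
No coordinate along the path in $c$ crosses $a'$.
So $\theta_{a',b}y=\delta\bar y$ and $\theta_{a',b}y'=\delta\bar y'$ for one face $\delta$ and points $\bar y,\bar y'$ of the open cube.
If $c\delta=c'\phi$ with $\phi$ interior, then the data for $a',b$ are $c',\phi\bar y,\phi\bar y'$.
By (\ref{eqn:median}) they give the same value of $M$.
The same argument applies to $b$.
Naturality also follows from (\ref{eqn:median}), since a cubical function sends $c$ to some $c'\phi$ and the chain to a chain with the same coordinates.

\medskip
\textit{$M$ is a stream map}:
Let $x=(d,w)$ and $x'=(d',w')$.
Add $w$ and $w'$ to the chain as constant segments before choosing $a,b$.
Prolong the chain by straight segments to points near $w$ and $w'$.
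Then $a,b$ stay free and $c$ stays the same, while $y,y'$ are given by fixed $\bx$-morphisms applied to the nearby points.
So $M$ is locally a continuous monotone map into the cube $c$, and locality applies.
\end{proof}

\subsection{Weak equivalences}
For a $\G$-cubical set $B$ and $\G$-stream $X$, let $\Map(B,X)$ be the ordinary cubical set whose $n$-cubes are the $\G$-stream maps $|B|\times\vec\I^n\to X$.
Maps from an ordinary cubical set $L$ to $\Map(B,X)$ are the same as maps $|B\otimes L|\to X$.
Also $\pi_0\Map(B,X)=[|B|,X]$.

\begin{defn}\label{defn:we}
A $\G$-stream map $f$ is a \emph{weak equivalence} if $\Map(B,f)$ realizes to a weak homotopy equivalence of spaces for each finite $\G$-cell complex $B$.
A $\G$-cubical function $\psi$ is a \emph{weak equivalence} if $|\Res\psi|$ is one.
We write $\mathscr W$ for either class.
\end{defn}

Weak equivalences have the 2-out-of-3 property.
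They include all $f$ for which $\sing f$ is a cubical homotopy equivalence, and hence all d-homotopy equivalences.

\begin{lem}\label{lem:hom}
Let $\mathscr H$ be the $1$-categorical localization of $\DiTop^\G$ at a class of weak equivalences containing the d-homotopy equivalences.
Then $\mathscr H(|B|,X)=[|B|,X]$ for each finite $\G$-cell complex $B$.
\end{lem}
\begin{proof}
Projections $X\times\vec\I\to X$ are d-homotopy equivalences, so d-homotopic maps agree in $\mathscr H$.
The functor $[|B|,-]$ descends to $\mathscr H$ and maps naturally to $\mathscr H(|B|,-)$.
By the Yoneda lemma, the class of $\id_{|B|}$ defines an inverse.
\end{proof}

\section{Approximation}\label{sec:approximation}
We first represent a directed map by a span of cubical functions.

\begin{prop}\label{prop:span}
Let $B$ be a finite $\G$-cell complex, $C$ an admissible $\G$-cubical set, and $f:|B|\to|C|$ a $\G$-stream map.
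There exist an admissible $Y$, $\G$-cubical functions $\alpha:Y\to B$ and $\beta:Y\to C$, and a $\G$-stream map $s:|B|\to|Y|$ such that
$$|\alpha|s\sim\id_{|B|},\qquad f|\alpha|\sim|\beta|.$$
\end{prop}
\begin{proof}
First let $D$ be a cell complex with $N$ cells.
For $x\in|D|$, let $D_x$ be the smallest subcomplex of $\sd_kD$ whose realization contains $x$.
Each point of $|D_x|$ is joined to $x$ by at most $N$ segments, each inside a grid cube of a cell of $D$.
Indeed, $|D_x|$ is covered by the grid cube carrying $x$ and by the $|D_{x'}|$ for those points $x'$ of that grid cube that lie in earlier cells of $D$.
The claim follows by induction on the order of attachment.

Choose finitely many finite subcomplexes $B^j\subset B(o_j)$ that generate $B$.
Choose finite subcomplexes $C^j\subset C(o_j)$ with $f(|B^j|)\subset|C^j|$.
Balls are open, so $f$ is uniformly continuous for $\dist$ on each cell.
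Hence, for $k$ large,
\begin{equation}\label{eqn:thin}
\dist(f(x'),y')<1/10
\end{equation}
for all $j$, all $x\in|B^j|$, and all $(x',y')\in|B^j_x|\times|C^j_{f(x)}|$.

Let $Y\subset\sd_kB\otimes\sd_kC$ be the subdiagram generated by the subcomplexes $B^j_x\otimes C^j_{f(x)}$.
Then $|Y|$ contains the graph of $f$.
Transition maps do not increase $\dist$, so (\ref{eqn:thin}) holds throughout $|Y|$.
Let $\alpha$ and $\beta$ be the two projections followed by $\pi$ [Lemma \ref{lem:sd}].
Let $s$ be the graph of $f$ followed by the action of $\rho_{1/3,2/3}$ on $|\sd_kB\otimes\sd_kC|$.
This is a stream map to $|Y|$ [Lemma \ref{lem:corestrict}].
Lemma \ref{lem:profile} gives $|\alpha|s\sim|\pi|\sim\id$.
Lemmas \ref{lem:profile} and \ref{lem:close} give, on $|Y|$,
\[f|\alpha|\sim f\,\mathrm{pr}_1\sim\mathrm{pr}_2\sim|\beta|.\qedhere\]
\end{proof}

Write $\hat\epsilon_X=\epsilon_X|q|:|\Res\sing X|\to X$.

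\begin{thm}\label{thm:equivalence}
For each cube category $\bx$ and small category $\G$, the natural maps
$$\hat\epsilon_X:|\Res\sing X|\to X,\qquad C\xleftarrow{\;q\;}\Res C\xrightarrow{\;\eta\;}\sing|\Res C|$$
are weak equivalences.
The functors $|\Res-|$ and $\sing$ induce mutually inverse equivalences
$$\hat\bx^{\G}[\mathscr W^{-1}]\simeq\DiTop^{\G}[\mathscr W^{-1}]$$
of $\infty$-categories.
For planar $\bx$, these are induced by the adjunction $|-|\dashv\sing$.
\end{thm}
\begin{proof}
Let $B$ be a finite $\G$-cell complex and put $C'=\Res\sing X$.

\medskip
\textit{$[|B|,\hat\epsilon_X]$ is injective}:
Let $f:|B|\to|C'|$.
Lift the adjoint of $\hat\epsilon f$ to a map $\bar f:B\to C'$ [Lemma \ref{lem:lift}], so that $\hat\epsilon|\bar f|=\hat\epsilon f$.
Take $Y,\alpha,\beta,s$ for $f$ as in Proposition \ref{prop:span}.
Then
$$\hat\epsilon|\beta|\sim\hat\epsilon f|\alpha|=\hat\epsilon|\bar f\alpha|.$$
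Passing to adjoints gives $q\beta\sim q\bar f\alpha$, and hence $\beta\sim\bar f\alpha$ [Lemma \ref{lem:lift}].
Therefore
$$f\sim f|\alpha|s\sim|\beta|s\sim|\bar f||\alpha|s\sim|\bar f|.$$
The class of $\bar f$ depends only on the class of $\hat\epsilon f$ [Lemma \ref{lem:lift}], which proves injectivity.

\medskip
\textit{$\hat\epsilon_X$ is a weak equivalence}:
Let $\mu:K'\to K$ denote $\Map(B,\hat\epsilon_X)$.
The evaluation $B\otimes K\to\sing X$ lifts to $C'$ [Lemmas \ref{lem:tensor} and \ref{lem:lift}].
The realization of the lift defines a section $\nu$ of $\mu$.
Let $\iota:L\to K'$ be the inclusion of a finite subcomplex.
Then $\iota$ and $\nu\mu\iota$ define maps $|B\otimes L|\to|C'|$ that have the same composite with $\hat\epsilon$.
They are d-homotopic by the previous step applied to $B\otimes L$.
So $|\nu\mu|$ is freely homotopic to the identity on each compact subset of $|K'|$.
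It follows that $|\mu|$ is injective on components and on all homotopy groups.
Having a section, it is a weak homotopy equivalence.

\medskip
\textit{the other two maps}:
By Lemma \ref{lem:lift}, $q_{\Res C}$ is a cubical homotopy equivalence.
It is homotopic to $\Res q_C$, because the two have the same composite with $q_C$.
So $q_C$ is a weak equivalence.
Moreover $\hat\epsilon_{|\Res C|}\,|\Res\eta_{\Res C}|=|q_{\Res C}|$, so $\eta_{\Res C}$ is a weak equivalence.

\medskip
\textit{conclusion}:
The functor $|\Res-|$ preserves weak equivalences by definition, and $\sing$ does by naturality of $\hat\epsilon$.
Both composites are joined to identities by natural weak equivalences, which become natural equivalences after localization.
\end{proof}

\begin{cor}\label{cor:formula}
Let $\bx$ be planar, let $B$ be a finite $\G$-cell complex, and let $C$ be a retract of $\sing X$ for some $\G$-stream $X$.
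Then realization induces a bijection $[B,C]\cong[|B|,|C|]$.
\end{cor}
\begin{proof}
For $C=\sing X$, the composite of this map with the bijection $[|B|,\epsilon_X]$ is the adjunction bijection.
A retract of a bijection is a bijection.
\end{proof}

\section{Obstructions}\label{sec:obstructions}
Throughout this section $\G=\star$ and $\bx$ is an arbitrary cube category.

\subsection{A rigid complex}
For $i=0,1$, let $T_i$ be $\bx^2$ with the edge $\{i\}\times\I$ collapsed to a point.
Consider the five ordinary cubical sets
$$\star,\qquad\bx^1,\qquad\bx^2,\qquad T_0,\qquad T_1.$$
None of their realizations has a non-constant directed loop.
For $T_0$ and $T_1$, this holds because $(v,u)\mapsto(v,vu)$ and $(v,u)\mapsto(v,v+u-vu)$ respectively define injective stream maps to $\vec\I^2$.

Let $\Phi$ consist of the five identities together with six further maps: the two vertices $\star\to\bx^1$, the two projections $\bx^2\to\bx^1$, and the two quotients $\bx^2\to T_i$.
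Form $C$ from the disjoint union of the five cubical sets by attaching two copies of $F\otimes\bx^1$ for each $\phi:F\to F'$ in $\Phi$.
Attach the first along $\id_F$ at the end $0$ and along $\phi$ at the end $1$.
Attach the second along $\phi$ at the end $0$ and along $\id_F$ at the end $1$.
Then $C$ is a finite $3$-dimensional ordinary cubical set.

Collapsing each $F$ to a vertex and each cylinder to an edge gives a map $r:C\to\Gamma$ to a directed graph.
A directed path in $|C|$ that lies over a subgraph $\Gamma'$ is directed in $|r^{-1}\Gamma'|$.
Indeed, pushing the adjacent open thirds of the other cylinders to their ends retracts an open neighbourhood onto $|r^{-1}\Gamma'|$, and this retraction is a stream map by locality.

Let $B$ be the $2$-skeleton of the ordinary directed singular cubical set of $|C|$, and let $g:|B|\to|C|$ be evaluation.
Each directed path $\gamma$ in $|C|$ and each $x\in\I$ determine a point $(\gamma,x)$ of $|B|$.

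\begin{lem}\label{lem:rigid}
Let $f:|B|\to|C|$ be a stream map that is homotopic to $g$ as a continuous function.
For each $\phi:F\to F'$ in $\Phi$, directed path $\gamma$ in $|F|$, and $x\in\I$,
$$f(\gamma,x)\in|F|,\qquad f(\phi\gamma,x)=\phi f(\gamma,x).$$
\end{lem}
\begin{proof}
In each of the two cylinders of $\phi$, the map $\gamma\times\id$ is a square of $B$.
Slicing these squares at $x$ gives directed paths in $|B|$ from $(\gamma,x)$ to $(\phi\gamma,x)$ and back.
Under $rg$ they traverse the two edges of $\Gamma$ belonging to $\phi$.

For $\phi=\id_F$, both paths are loops.
By Lemma \ref{lem:loops}, $rf$ sends them into the two loops of $\Gamma$ at the vertex $F$.
These meet only in that vertex, so $f(\gamma,x)\in|F|$.

For the other $\phi$, the two paths together form a directed loop.
By Lemma \ref{lem:loops}, its image under $f$ lies over the cycle formed by the two edges.
The part of $C$ over that cycle retracts cubically onto $F'$, by means of $\phi$ on $F$ and on the cylinders.
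We obtain a directed loop in $|F'|$ through $\phi f(\gamma,x)$ and $f(\phi\gamma,x)$.
That loop is constant.
\end{proof}

\subsection{Infinite domains}
The next proof uses the terminology and results of Appendix \S\ref{sec:operators}.
There $\U$ denotes the set of directed paths in $|\bx^1|=\vec\I$.

\begin{thm}\label{thm:counterexample}
The maps $|\tilde g|,\,|\eta_C|g:|B|\to|\Sm C|$ are not homotopic through stream maps.
\end{thm}
\begin{proof}
Suppose $H$ is a homotopy through stream maps with $H_0=|\tilde g|$ and $H_1=|\eta_C|g$.
For $w=(x,z)\in\I^2$, a profile $\rho$, and a directed path $\gamma$, put
$$\lambda_{w,\rho}(\gamma)=\epsilon\,\rho_*H_z(\gamma,x)\in|C|.$$
Thus if $H_z(\gamma,x)=(d,y)$ for a singular cube $d:\vec\I^n\to|C|$, then $\lambda_{w,\rho}(\gamma)=d(\rho y)$.

\medskip
\textit{each $\lambda=\lambda_{w,\rho}$ restricts to a probe on $\U$}:
If $\rho$ is continuous, then $\epsilon\rho_*H_z$ is a stream map homotopic to $g$.
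By Lemma \ref{lem:rigid}, $\lambda$ sends paths in each $|F|$ to points of $|F|$ and commutes with the maps in $\Phi$.
The same holds for arbitrary $\rho$.
Indeed, each instance involves only finitely many coordinates, and on those $\rho$ agrees with a continuous profile.

The two vertices give $\lambda(0)=0$ and $\lambda(1)=1$.
The two projections give $\lambda(v,u)=(\lambda(v),\lambda(u))$ for $u,v\in\U$.
Suppose $u=u'$ wherever $v\neq i$.
Then $(v,u)$ and $(v,u')$ have the same image in $|T_i|$, and hence so do $(\lambda(v),\lambda(u))$ and $(\lambda(v),\lambda(u'))$.
So $\lambda(u)=\lambda(u')$ if $\lambda(v)\neq i$.
By Lemma \ref{lem:probe}, $\lambda$ is a probe.

\medskip
\textit{a gap}:
For $0<\tau<1$, write $\lambda_{w,\tau}$ for $\lambda_{w,\chi_\tau}$ and $p(w,\tau)$ for its position.
For $\tau<\tau'$, define
$$e_{w,\tau,\tau'}(u)(t)=\lambda_{w,\,t\chi_\tau+(1-t)\chi_{\tau'}}(u).$$
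If $H_z(u,x)=(d,y)$, this is the path in the singular cube $d$ along which some coordinates equal $0$, some equal $1$, and the rest equal $t$.
It is a directed path lying in $|\bx^1|$.
So $e_{w,\tau,\tau'}$ is a local operator with range $[p(w,\tau'),p(w,\tau)]$.

For fixed $u$, the points $H_z(u,x)$ form a compact set and so lie in finitely many singular cubes.
An $n$-cube contains at most $3^n$ paths of the kind just described.
So the operators $e_{w,\tau,\tau'}$ take only finitely many values on each $u$.
By Proposition \ref{prop:gap}, there is a non-empty open interval $J\subset(0,1)$ such that, for each $w$,
\begin{equation}\label{eqn:dichotomy}
\text{the function }p(w,-)\text{ is constant or avoids }J.
\end{equation}

\medskip
\textit{a winding number}:
Choose $a<b<a'<b'$ in $J$.
Put $v^-=\rho_{a,b}$ and $v^+=\rho_{a',b'}$, and define
$$h^\pm(w)=\int_0^1\lambda_{w,\tau}(v^\pm)\,d\tau.$$
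These functions are continuous.
To see this, extend the identity of $|\bx^1|=\I$ by zero to a function $\kappa$ on $|C|$.
Then $(d,y)\mapsto\int_0^1\kappa(d(\chi_\tau y))\,d\tau$ is well defined on $|\Sm C|$ and is continuous on each cube.

If $p(w,-)$ avoids $J$, then $h^-(w)=h^+(w)$ by (\ref{eqn:ramp}).
If $p(w,-)$ is constant, its value is greater than $b$ or less than $a'$, and so $h^-(w)=1$ or $h^+(w)=0$.
By (\ref{eqn:dichotomy}), $h=(h^-,h^+)$ therefore maps $\I^2$ into the boundary of the triangle with vertices $(0,0),(1,0),(1,1)$.

We compute $h$ on $\partial\I^2$.
For $z=0$ we have $\lambda_{w,\tau}(v^\pm)=v^\pm(\chi_\tau x)=\chi_\tau x$, so $h=(x,x)$.
For $z=1$ we have $\lambda_{w,\tau}(v^\pm)=\chi_\tau(v^\pm(x))$, so $h=(v^-(x),v^+(x))$, which runs along the other two sides of the triangle.
For $x=i\in\{0,1\}$, the point $(v^\pm,x)$ of $|B|$ equals $(i,x)$, where $i$ denotes the constant path; so $h=(i,i)$.
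Thus $h$ has degree $\pm1$ on $\partial\I^2$ and yet extends over $\I^2$, a contradiction.
\end{proof}

\begin{cor}\label{cor:false}
For each cube category, including the one in \cite{K2}:
\begin{enumerate}
\item $|\eta_C|$ is not a d-homotopy equivalence, nor an equivalence for homotopies through stream maps;
\item realization does not induce an equivalence between the localizations $(*)$;
\item the map $[B,\Sm C]\to[|B|,|\Sm C|]$ is not surjective;
\item the map $[|B|,\hat\epsilon_{|C|}]$ is not injective, so Theorem \ref{thm:equivalence} fails if infinite cell complexes are allowed in Definition \ref{defn:we}.
\end{enumerate}
\end{cor}
\begin{proof}
(1) We have $\epsilon|\eta_C|=\id$.
If $|\eta_C|$ were an equivalence, then $|\eta_C|\epsilon$ would be homotopic to the identity.
Precomposing with $|\tilde g|$ contradicts the theorem.

(2) Both $|-|$ and $\sing$ preserve the classes in ($*$), so the adjunction descends to the localizations.
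If the left adjoint were an equivalence, then $\eta_C$ would become invertible.
Realization induces a functor from the localization of $\hat\bx$ to the category of streams and d-homotopy classes.
So $|\eta_C|$ would be a d-homotopy equivalence.

(3) If $|\eta_C|g\sim|\psi|$, then applying $\epsilon$ and taking adjoints gives $\tilde g\sim\psi$.
So $|\eta_C|g\sim|\tilde g|$, contradicting the theorem.

(4) Lift $\tilde g$ and $\eta_C$ to maps $\psi$ and $\psi'$ into $\Res\Sm C$.
Then $|\psi|$ and $|\psi'|g$ both have composite $g$ with $\hat\epsilon$.
Their composites with $|q|$ are not d-homotopic.
\end{proof}

Part (1) contradicts the homotopy idempotency lemma of \cite[\S5.3]{K2}.
Part (3) contradicts the formula there for maps into cubcats, since directed singular cubical sets are cubcats.

\subsection{Model structures}
A \emph{weak coequalizer} is a coequalizing map through which every other coequalizing map factors, not necessarily uniquely.
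The homotopy category of a model category has weak coequalizers, given by double mapping cylinders.

\begin{thm}\label{thm:no.model}
Let $\mathscr H$ be the localization of $\DiTop$ at a class of weak equivalences containing the d-homotopy equivalences.
Then $\mathscr H$ lacks weak coequalizers.
In particular, neither $\DiTop$ nor $\hat\bx$ has a model structure with weak equivalences $\mathscr W$.
\end{thm}
\begin{proof}
Let $A$ be the disjoint union of two directed circles, each with one vertex.
Let $A_n$ be $A$ together with a path of $2n$ alternately oriented edges joining the two vertices.
Suppose $j:|A|\to P$ is a weak coequalizer of the two vertices $\star\to|A|$.

By Lemma \ref{lem:hom}, $j$ is represented by a stream map, and the images of the two vertices are joined by a zigzag of directed paths.
So $j$ extends over $|A_n|$ for some $n$.
The inclusion $|A|\to|A_{n+1}|$ coequalizes the two vertices in $\mathscr H$ and so factors through $P$.
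By Lemma \ref{lem:hom} again, there is a stream map $|A_n|\to|A_{n+1}|$ whose restriction to $|A|$ is d-homotopic to the inclusion.
It sends each circle into the corresponding circle [Lemma \ref{lem:loops}].
The two circles in $|A_{n+1}|$ are therefore joined by a zigzag of $2n$ directed paths.
But each directed path advances by at most one edge along the connecting path, whose inner vertices are sinks and sources, and there are $2n+2$ edges.

The claim about $\hat\bx$ follows from Theorem \ref{thm:equivalence}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Cubical sets model directed spaces, with all higher homotopies, as far as finite complexes can detect.
Neither the restriction to finite complexes nor the absence of model structures can be repaired by a different choice among the cube categories considered here.

One question is left open.
For non-planar $\bx$, including the symmetric category of \cite{K2}, we do not know whether $\Res$ can be omitted from Theorem \ref{thm:equivalence}.
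The difficulty is that $\sing X$ need not be a cell complex.
A non-degenerate cube can have symmetries, and then the unique coordinates used in Lemma \ref{lem:close} are not available.

\appendix
\section{Local operators}\label{sec:operators}
Let $\U$ be the set of continuous monotone functions $\I\to\I$.
We identify numbers with constant functions.
A \emph{probe} with \emph{position} $p\in\I$ is a function $\lambda:\U\to\I$ such that $\lambda(0)=0$, $\lambda(1)=1$, and $\lambda(u)$ depends only on the germ of $u$ at $p$.
Then
\begin{equation}\label{eqn:ramp}
\lambda(\rho_{a,b})=0\ \text{ if }p<a,\qquad\lambda(\rho_{a,b})=1\ \text{ if }p>b.
\end{equation}
In particular, the position is unique.

\begin{lem}\label{lem:probe}
Let $\lambda:\U\to\I$ satisfy $\lambda(0)=0$ and $\lambda(1)=1$.
Suppose that $\lambda(u)=\lambda(u')$ whenever, for some $v\in\U$ and $i\in\{0,1\}$, we have $\lambda(v)\neq i$ and $u=u'$ on $\{v\neq i\}$.
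Then $\lambda$ is a probe.
\end{lem}
\begin{proof}
Take $v=\rho_{a,b}$ for $a<b$.
Then either $\lambda$ depends only on restrictions to $[0,b]$, or it depends only on restrictions to $[a,1]$.
Let $p$ be the infimum of those $b\in(0,1]$ for which the first holds.
The first then holds for all $b>p$, and the second for all $a<p$.
Suppose $u=u'$ near $p$.
The function equal to $u$ on $[0,p]$ and to $u'$ on $[p,1]$ lies in $\U$, and $\lambda$ takes the same value on it as on each of $u,u'$.
\end{proof}

A \emph{local operator} is a function $e:\U\to\U$ such that $u\mapsto e(u)(t)$ is a probe for each $t$.
Write $p_e(t)$ for its position.
By (\ref{eqn:ramp}) and the monotonicity and continuity of each $e(\rho_{a,b})$, the function $p_e$ is monotone and continuous.
Call the interval $p_e(\I)$ the \emph{range} of $e$.
All but countably many fibres of $p_e$ have at most one point.

\begin{lem}\label{lem:continuous}
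Suppose $p$ is interior to the range of $e$ and $p_e^{-1}(p)=\{t_0\}$.
Then $c\mapsto e(c)(t_0)$ is continuous on constants $c\in\I$.
\end{lem}
\begin{proof}
Let $c_n$ decrease to $c$; the increasing case is symmetric.
Choose $t_n$ decreasing to $t_0$, with $p_e(t_n)$ strictly decreasing, such that $|e(c_n)(t_n)-e(c_n)(t_0)|<1/n$.
Choose $u\in\U$ equal to $c$ on $[0,p]$ and to $c_n$ near $p_e(t_n)$.
Then $e(u)(t_n)=e(c_n)(t_n)$.
Also $e(u)(t)=e(c)(t)$ for $t<t_0$, and hence for $t=t_0$.
Since $e(u)$ is continuous, $e(c_n)(t_0)\to e(c)(t_0)$.
\end{proof}

\begin{prop}\label{prop:gap}
Let $\E$ be a set of local operators such that $\{e(u):e\in\E\}$ is finite for each $u\in\U$.
Then some non-empty open interval in $\I$ contains no endpoint of any non-degenerate range of an operator in $\E$.
\end{prop}
\begin{proof}
Suppose not.
Then the left endpoints or the right endpoints are dense in some open interval.
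Reversing all copies of $\I$ exchanges the two cases, so assume it is the left endpoints.

\medskip
\textit{choosing operators}:
For each $n$, the intervals $(a,\min(b,a+1/n))$, over all non-degenerate ranges $[a,b]$, have a union that is open and dense in that interval.
Countably many operators suffice to produce all of these unions.
By the Baire category theorem, some $p$ lies in all of the unions and has at most one preimage under $p_e$ for each of those operators.
So there exist $e_k\in\E$ with ranges $[a_k,b_k]$ such that
$$a_k<p<b_k,\qquad a_k\uparrow p,\qquad p_k^{-1}(p)=\{t_k\},$$
where $p_k=p_{e_k}$.
Put
$$m_k=\sup\{c:e_k(c)(t_k)<1\}.$$
By Lemma \ref{lem:continuous}, $m_k>0$ and $e_k(c)(t_k)=1$ for $c\geqslant m_k$.
By the same lemma, there are $c<c'<m_k$, arbitrarily close to $m_k$, with $e_k(c)(t_k)\neq e_k(c')(t_k)$.
After passing to a subsequence, $m_k$ is either non-decreasing (case I) or strictly decreasing (case II).

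\medskip
\textit{choosing rectangles}:
We inductively choose constants $c_k<c'_k$, a time $t'_k$, and a closed interval $J_k$ with $p_k(t'_k)$ in its interior, such that:
\begin{enumerate}
\item $e_k(c_k)(t'_k)\neq e_k(c'_k)(t'_k)$;
\item $p_j^{-1}(J_k)$ has length less than $2^{-k}$ for all $j\leqslant k$;
\item in case I, $c'_{k-1}<c_k<c'_k<m_k$ and $J_k\subset(a_k,a_{k+1})$;
\item in case II, $m_{k+1}<c_k<c'_k<m_k$ and the $J_k$ are disjoint and decrease to $p$.
\end{enumerate}
To do so, first choose $c_k,c'_k$ so that the inequality in (1) holds at $t_k$, and hence at all nearby times.
Then choose $t'_k$ near $t_k$, before it in case I and after it in case II, so that $p_k(t'_k)$ has at most one preimage under each $p_j$ with $j\leqslant k$.
Any sufficiently short $J_k$ then satisfies (2).
In case I, discard later operators until $a_{k+1}$ lies to the right of $J_k$.

\medskip
\textit{two test functions}:
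The rectangles $J_k\times[c_k,c'_k]$ are arranged monotonically and converge to a point over $p$.
So there exist $u,u'\in\U$ that agree outside the $J_k$, that both equal $c_k$ near the left end of $J_k$, and that satisfy $u=c_k$ and $u'=c'_k$ near $p_k(t'_k)$.
Let
$$D_k=\{t:e_k(u)(t)\neq e_k(u')(t)\}.$$
This set is open, and it contains $t'_k$ by (1).
If $t\in D_k$, then $u$ and $u'$ have different germs at $p_k(t)$.
So either $t=t_k$ or $p_k(t)\in J_j$ for some $j$.

We claim that $j\geqslant k$.
In case I this holds because $J_j$ lies to the left of $a_k$ for $j<k$.
In case II, suppose $j<k$, and choose $t'\in(t_k,t]$ with $p_k(t')=\min J_j$.
Since $c_j>m_k$,
$$e_k(u)(t)\geqslant e_k(u)(t')=e_k(c_j)(t')\geqslant e_k(c_j)(t_k)=1.$$
The same holds for $u'$, contradicting $t\in D_k$.

By (2), $D_k$ therefore has positive measure at most $2^{1-k}$.
So infinitely many of the sets $D_k$ are distinct.
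But there are only finitely many pairs $(e_k(u),e_k(u'))$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CKK} D.~Carranza, K.~Kapulkin and J.~Kim, \emph{Nonexistence of colimits in naive discrete homotopy theory}, arXiv:2306.02219.
\bibitem{DKLS} B.~Doherty, K.~Kapulkin, Z.~Lindsey and C.~Sattler, \emph{Cubical models of $(\infty,1)$-categories}, Mem. Amer. Math. Soc. 297 (2024); arXiv:2005.04853.
\bibitem{DF} E.~Dror Farjoun, \emph{Homotopy theories for diagrams of spaces}, Proc. Amer. Math. Soc. 101 (1987), 181--189.
\bibitem{F} L.~Fajstrup, \emph{Dipaths and dihomotopies in a cubical complex}, Adv. in Appl. Math. 35 (2005), 188--206.
\bibitem{Ga} R.~Garner, \emph{Understanding the small object argument}, Appl. Categ. Structures 17 (2009), 247--285.
\bibitem{Gr} M.~Grandis, \emph{Directed homotopy theory, I}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 44 (2003), 281--316.
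\bibitem{GM} M.~Grandis and L.~Mauri, \emph{Cubical sets and their site}, Theory Appl. Categ. 11 (2003), 185--211.
\bibitem{K0} S.~Krishnan, \emph{A convenient category of locally preordered spaces}, Appl. Categ. Structures 17 (2009), 445--466.
\bibitem{K1} S.~Krishnan, \emph{Cubical approximation for directed topology I}, Appl. Categ. Structures 23 (2015), 177--214.
\bibitem{K2} S.~Krishnan, \emph{Cubical approximation for directed topology, II}, Algebr. Geom. Topol. 26 (2026), 135--199. Statements and section numbers are cited from arXiv:2309.16619.
\bibitem{KR} S.~Krishnan and E.~Rudman, \emph{A convenient category of cubes}, arXiv:2503.13663.
\end{thebibliography}

\end{document}
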